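\documentclass[a4paper, abstract=true, headings=small]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\Wloc}{W^{s,p}_{\mathrm{loc}}}
\newcommand{\Lloc}{L^{1}_{\mathrm{loc}}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\id}{id}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{The strong density problem for Sobolev maps into compact manifolds on arbitrary domains}
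\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Nc$ be a compact manifold, $0<s<+\infty$, $1\le p<+\infty$, and $sp<m$. We prove a Meyers--Serrin theorem for maps into $\Nc$: on \emph{every} open set $\Omega\subset\R^m$ with the $[sp]$-extension property of Hang and Lin, smooth maps are dense in $\Wsp(\Omega;\Nc)$, and the approximation preserves boundary values. On an arbitrary manifold, compact or not, the extension property is necessary and sufficient for density in the fine topology. Under the segment condition, it is necessary and sufficient for the density of $C^\infty(\overline\Omega;\Nc)$. This extends the theorem of Detaille for cubes, smooth domains, and compact manifolds, of which we obtain a new proof. We also show that on general open sets norm density is not a topological property of the domain, and that it may be obstructed at infinity only.
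\end{abstract}

\section{Introduction}

Let $\Nc\subset\R^\nu$ be a smooth compact connected submanifold without boundary, and let $0<s<+\infty$ and $1\le p<+\infty$. For an open set $\Omega\subset\R^m$, we denote by $\Wsp(\Omega;\Nc)$ the set of maps in $\Wsp(\Omega;\R^\nu)$ that take values in $\Nc$ almost everywhere. There are two classical density theorems for real-valued functions. Functions that are smooth up to the boundary are dense if $\Omega$ satisfies the segment condition~\cite{Ad}. Functions that are smooth inside $\Omega$ are dense for every open set, by the theorem of Meyers and Serrin~\cite{MS}. We establish the counterparts of both for maps into $\Nc$.

Topology matters only when $sp<m$. We assume this throughout, and we let $\ell=[sp]$ be the integer part of $sp$. Density requires $\pi_\ell(\Nc)=\{0\}$; see~\cite{SU2,BZ,Es}. On a cube this condition is also sufficient. This was proved by Bethuel~\cite{Be} for $s=1$, by Brezis and Mironescu~\cite{BM1} for $s<1$, by Bousquet, Ponce, and Van Schaftingen~\cite{BPVS1} for integer $s$, and by Detaille~\cite{De} for all $s$.

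Hang and Lin~\cite{HL} discovered that the topology of the domain also plays a role. A simplicial complex $K$ has the \emph{$\ell$-extension property} if every continuous map from its $\ell$-skeleton $K^\ell$ to $\Nc$ extends continuously to $K$. A manifold of dimension $m>\ell$, and in particular an open subset of $\R^m$, has this property if one, hence any, of its triangulations has it. It implies $\pi_\ell(\Nc)=\{0\}$; see Lemma~\ref{l:ext}. Detaille proved that it is sufficient for density, for all $s$, on smooth bounded domains and on compact manifolds~\cite[Theorems~8.4 and~8.5]{De}. Under the segment condition he obtained a sufficient condition on auxiliary cubications, and left open its relation to the topology of $\Omega$. Later works describe the closure of smooth maps for integer $s$, again on compact manifolds or regular bounded domains~\cite{BPVS2,CO}. To our knowledge, arbitrary open sets have not been treated for general targets, even when $s=1$.

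Our first result removes all regularity and boundedness assumptions on the domain.

\begin{thm}\label{t:open}
Let $\Omega\subset\R^m$ be any open set with the $[sp]$-extension property. For every $u\in\Wloc(\Omega;\Nc)$ and $\varepsilon>0$, there exists $v\in C^\infty(\Omega;\Nc)$ such that $v-u$, extended by zero, belongs to the closure of $C^\infty_c(\Omega;\R^\nu)$ in $\Wsp(\R^m;\R^\nu)$, and
\[
\|v-u\|_{\Wsp(\R^m)}\le\varepsilon .
\]
In particular, $C^\infty(\Omega;\Nc)\cap\Wsp$ is dense in $\Wsp(\Omega;\Nc)$.
\end{thm}

The conclusion is stronger than that of~\cite{De} already on a cube: $v$ has the same trace as $u$, however irregular this trace is. For many open sets, the topology of the domain disappears from the answer.

\begin{cor}\label{c:pi}
Let $\Omega\subset\R^m$ be a nonempty bounded open set. Assume that $\Omega$ is contractible, or that $sp<2$, or that $sp\ge m-2$; one of the last two always holds if $m\le4$. Then $C^\infty(\Omega;\Nc)\cap\Wsp$ is dense in $\Wsp(\Omega;\Nc)$ if and only if $\pi_{[sp]}(\Nc)=\{0\}$.
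\end{cor}

Theorem~\ref{t:open} follows from a statement that is an equivalence on every domain. Let $\Mc$ be a smooth $m$-dimensional manifold without boundary. We say that $u\in\Wloc(\Mc;\Nc)$ is a \emph{fine limit of smooth maps} if, for every locally finite family of relatively compact coordinate balls $V_i$ and all numbers $\varepsilon_i>0$, there exists $v\in C^\infty(\Mc;\Nc)$ with
\begin{equation}\label{e:fine}
\|v-u\|_{\Wsp(V_i)}\le\varepsilon_i\quad\text{for every $i$.}
\end{equation}
For compact $\Mc$ this is strong approximation. In general it gives approximation with respect to every Riemannian metric and every positive continuous weight.

\begin{thm}\label{t:fine}
Every map in $\Wloc(\Mc;\Nc)$ is a fine limit of smooth maps if and only if $\Mc$ has the $[sp]$-extension property.
\end{thm}

The next result settles the question left open in~\cite{De}. It contains the main theorem of that paper as the case of a cube.

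\begin{thm}\label{t:segment}
Let $\Omega\subset\R^m$ be a bounded open set satisfying the segment condition. The following are equivalent:
\begin{enumerate}
\item $C^\infty(\overline\Omega;\Nc)$ is dense in $\Wsp(\Omega;\Nc)$;
\item $C^\infty(\Omega;\Nc)\cap\Wsp$ is dense in $\Wsp(\Omega;\Nc)$;
\item $\Omega$ has the $[sp]$-extension property.
\end{enumerate}
\end{thm}

Its proof uses a result on individual maps, which needs no assumption on $\Nc$. We call $\Omega$ \emph{finitely dominated} if its identity map is homotopic to a map with relatively compact image in $\Omega$.

\begin{thm}\label{t:dom}
Let $\Omega\subset\R^m$ be a finitely dominated open set and $u\in\Wloc(\Omega;\Nc)$. If, on every open set $\omega\Subset\Omega$, the map $u$ is a $\Wsp(\omega)$ limit of maps in $C^\infty(\omega;\Nc)$, then $u$ is a fine limit of smooth maps.
\end{thm}

One might hope that the last assertion of Theorem~\ref{t:open} has a converse on every open set, and that density passes to increasing unions. Both statements are false.

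\begin{thm}\label{t:ex}
Let $\Nc=\RP^3$ and $2\le sp<3$.
\begin{enumerate}
\item There are two diffeomorphic bounded domains in $\R^{20}$ such that smooth maps are dense in $\Wsp$ on the first one but not on the second one.
\item There is a bounded domain in $\R^9$ on which smooth maps are not dense in $\Wsp$, although it is an increasing union of open sets on each of which they are dense.
\end{enumerate}
\end{thm}

By (i), no condition on the topology of the domain characterizes norm density on all open sets, and we do not give a geometric characterization. By (ii), finite domination cannot be omitted from Theorem~\ref{t:dom}.

Our proof does not use the density theorems quoted above. It keeps Bethuel's distinction between good and bad regions and the adaptive smoothing of Schoen and Uhlenbeck~\cite{SU1}. The opening, thickening, and shrinking of~\cite{BPVS1,De} are replaced by maps that factor through the nerve of a cover, whose vertices are placed at random. Averaging of this kind goes back to Federer and Fleming~\cite{FF}, and random partitions were used for Lipschitz extension by Lee and Naor~\cite{LN}.

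Section~\ref{s:def} contains the notation and a sketch of the proof. Sections~\ref{s:ret} to~\ref{s:fill} construct the approximating maps. The positive results are proved in Sections~\ref{s:dens} and~\ref{s:nec}, and Theorem~\ref{t:ex} in Section~\ref{s:ex}.

\section{Definitions and sketch of the proof}\label{s:def}

We write $s=k+\sigma$ with $k$ an integer and $0\le\sigma<1$. For an open set $\omega\subset\R^m$ we use the norm
\[
\|f\|_{\Wsp(\omega)}^p=\sum_{j=0}^k\biggl(\int_\omega|D^jf|^p+\int_\omega\int_\omega\frac{|D^jf(x)-D^jf(x')|^p}{|x-x'|^{m+\sigma p}}\dd x\dd x'\biggr),
\]
the double integrals being omitted if $\sigma=0$. The term of highest order is denoted by $|f|_{\Wsp(\omega)}^p$. In~\cite{De} only the last double integral is kept. The two norms are equivalent on Lipschitz domains and on $\R^m$, so Theorem~\ref{t:open} holds with either. The convention matters only in Theorem~\ref{t:segment}, for non-Lipschitz $\Omega$ and noninteger $s>1$.

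If $\Mc=\Omega$ is an open set, it is equivalent in~\eqref{e:fine} to use Euclidean balls $V_i\Subset\Omega$, or arbitrary open sets $V_i\Subset\Omega$, as one sees with a partition of unity. We write $B_t(z)$ for an open ball, $\lambda B$ for the concentric dilate of $B$, and $f_B$ for the average of $f$ on $B$. We set
\[
\osc(f,B)=\fint_B|f-f_B|,\qquad d_\Omega(x)=\min\{1,\dist(x,\R^m\setminus\Omega)\}.
\]
Unless otherwise stated, constants depend only on $m$, $s$, $p$, and $\Nc$.

We fix $\iota>0$ and $\Pi\in C^\infty_c(\R^\nu;\R^\nu)$ which coincides with the nearest point projection onto $\Nc$ on $\{\dist(\cdot,\Nc)\le\iota\}$. We use two known facts on a ball $B$. The first is the Gagliardo--Nirenberg inequality~\cite{BM2}: for $s\ge1$,
\begin{equation}\label{e:GN}
\int_B|Df|^{sp}\le C_B\|f\|_{L^\infty(B)}^{(s-1)p}\|f\|_{\Wsp(B)}^p.
\end{equation}
The second is the continuity of composition~\cite[Section~15.3]{BM3}:
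\begin{equation}\label{e:comp}
\text{if $f_n\to f$ in $\Wsp(B)$ and $\sup_n\|f_n\|_{L^\infty}<\infty$, then $\Pi\circ f_n\to\Pi\circ f$ in $\Wsp(B)$.}
\end{equation}

Let us describe the proof of Theorem~\ref{t:open}. We cover $\Omega$ by balls whose radii vary slowly and may be as small as we wish near $\partial\Omega$. The nerve $K$ of this cover is homotopy equivalent to $\Omega$. We construct a map $\Psi\colon\Omega\setminus T\to K^\ell$, whose singularities are those of a retraction with singular set of codimension $\ell+1$. We then send $K^\ell$ back into $\Omega$ by choosing its vertices at random. A random $\ell$-simplex avoids all sufficiently small balls on which $u$ oscillates, so a mollification of $u$ defines a continuous map $h\colon K^\ell\to\Nc$. We replace $u$ by polynomials where its energy is small, and essentially by $h\circ\Psi$ elsewhere. The resulting map is close to $u$ in $\Wsp$ and is \emph{uniformly} close to $h\circ\Psi$. An extension of $h$ to $K$ then allows us to remove the singularities in a thin neighborhood of $T$.

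We end this section with five elementary lemmas. The first one is essentially contained in~\cite[Section~2]{HL}. All complexes are locally finite.

\begin{lem}\label{l:ext}
Let $K$ and $L$ be simplicial complexes.
\begin{enumerate}
\item If $K$ has the $\ell$-extension property and $\dim K>\ell$, then $\pi_\ell(\Nc)=\{0\}$.
\item Let $c\colon L\to L$ be cellular and homotopic to the identity. If $h\colon L^\ell\to\Nc$ extends continuously to $L^{\ell+1}$ and $h\circ c|_{L^\ell}$ extends continuously to $L$, then $h$ extends continuously to $L$.
\item If $\pi_\ell(\Nc)=\{0\}$, the $\ell$-extension property is a homotopy invariant.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) with $\ell\ge1$, extend a map that represents a given class on one face of an $(\ell+1)$-simplex and is constant elsewhere. For (ii), a cellular homotopy from $\id$ to $c$ maps $L^\ell\times[0,1]$ into $L^{\ell+1}$. Hence $h$ is homotopic to $h\circ c|_{L^\ell}$, and the homotopy extension property applies. For (iii), let $a\colon L\to K$ and $b\colon K\to L$ be cellular homotopy inverses. Any $h\colon L^\ell\to\Nc$ extends to $L^{\ell+1}$. If $F$ extends $h\circ b|_{K^\ell}$ to $K$, then $F\circ a$ extends $h\circ b\circ a|_{L^\ell}$, and we apply (ii).
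\end{proof}

A \emph{gauge} on an open set $O$ is a positive $\frac1{100}$-Lipschitz function $\eta\le\frac1{100}d_O$.

\begin{lem}\label{l:cover}
Let $\eta$ be a gauge on $O$. There exist balls $B_a=B_{r_a}(x_a)$ with $r_a=\eta(x_a)$, and nonnegative functions $\beta_a\in C^\infty_c(B_a)$, such that $\sum_a\beta_a=1$ on $O$ and $|D^j\beta_a|\le C_jr_a^{-j}$. The balls $10B_a$ form a locally finite family in $O$, and each of them meets at most $C$ others. If two of them meet, the ratio of their radii is at most $5/4$.
\end{lem}
\begin{proof}
Take a maximal family for which the balls $\frac14B_a$ are disjoint. Then the balls $\frac35B_a$ cover $O$, and we normalize bump functions equal to $1$ on them. We have $|\eta-r_a|\le r_a/10$ on $10B_a$. The other assertions follow by comparing volumes.
\end{proof}

For $B=B_r(z)\subset\R^m$ we define the scaled norm
\[
\|f\|_B^p=r^{m-sp}\|f(z+r\,\cdot)\|_{\Wsp(B_1)}^p.
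\]
Let $P_Bf$ be the $L^2(B)$ projection of $f\in L^1(B)$ onto polynomials of degree at most $k$. We set $e(f,B)=|f|^p_{\Wsp(B)}$ if $\sigma>0$, and $e(f,B)=\int_B|D^kf-(D^kf)_B|^p$ if $\sigma=0$.

\begin{lem}\label{l:local}
Let $B$ be a ball of radius $r\le1$.
\begin{enumerate}
\item We have $\|f\|_B^p\le C\bigl(r^{m-sp}\|f\|_{L^\infty(B)}^p+|f|^p_{\Wsp(B)}\bigr)$ and
\[
\|f\|_B^p\le Cr^{m-sp}\max_{0\le j\le k+1}\bigl(r^j\|D^jf\|_{L^\infty(B)}\bigr)^p.
\]
\item We have $\|f-P_Bf\|_B^p\le Ce(f,B)$, and $\sup_B|P_Bf-c|\le C\fint_B|f-c|$ for every constant $c$.
\item If $\beta\in C^\infty_c(\frac12B)$ and $|D^j\beta|\le Ar^{-j}$ for $j\le k+1$, then $\|\beta f\|_{\Wsp(\R^m)}\le CA\|f\|_B$.
\item If each point lies in the support of at most $D$ of the functions $f_a$, then
\[
\Bigl\|\sum_af_a\Bigr\|^p_{\Wsp(\R^m)}\le(2D)^{p-1}\sum_a\|f_a\|^p_{\Wsp(\R^m)},
\]
and the series converges in $\Wsp(\R^m)$ when the right-hand side is finite.
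\end{enumerate}
\end{lem}
\begin{proof}
Assertions (i) to (iii) follow by scaling from the unit ball, where they are standard consequences of Poincar\'e's inequality and Leibniz's rule. Assertion (iv) follows from H\"older's inequality, since at most $2D$ terms contribute at each point or pair of points.
\end{proof}

Let $\rho\ge0$ be locally Lipschitz. A function $F$ is \emph{$\rho$-tame} if it is smooth on $\{\rho>0\}$ and if, on each compact set, $|D^jF|\le A\rho^{-j}$ for $0\le j\le k+1$ and some constant $A$. Products and compositions with smooth functions preserve tameness.

\begin{lem}\label{l:tame}
If $\rho^{-sp}\in\Lloc$, then $\rho$-tame functions belong to $\Wloc$.
\end{lem}
\begin{proof}
We may assume that $\rho$ is Lipschitz on a ball $V$ and that $F$ is compactly supported in $V$. Apply Lemma~\ref{l:cover} on $V\cap\{\rho>0\}$ with the gauge $c\min\{\rho,d_V\}$, for $c$ small. By Lemma~\ref{l:local}, $\|\beta_aF\|_{\Wsp(\R^m)}^p\le C'\int_{B_a}\rho^{-sp}$, with $C'$ independent of $a$. We conclude by Lemma~\ref{l:local}~(iv), since $\{\rho=0\}$ is negligible.
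\end{proof}

The last lemma is the method of conditional expectations. It turns infinitely many averaged estimates into simultaneous ones.

\begin{lem}\label{l:select}
Consider countably many independent random variables, and nonnegative Borel functions $X_\alpha$ of them with finite expectations. Assume that each $X_\alpha$ depends on at most $D$ variables and that each variable occurs in at most $D$ functions. Then the variables can be given values for which $X_\alpha\le(2D)^D\,\E X_\alpha$ for every $\alpha$.
\end{lem}
\begin{proof}
Fix the variables one after another. By Markov's inequality, with probability at least $1/2$, fixing the next variable multiplies the conditional expectation of each function containing it by at most $2D$. Choose such a value. Each $X_\alpha$ is affected at most $D$ times.
\end{proof}

\section{Retraction}\label{s:ret}

Let $\eta$ be a gauge on $\Omega$, and let $B_a$ and $\beta_a$ be given by Lemma~\ref{l:cover}. The \emph{nerve} $K$ has one vertex for each index $a$, and a simplex for each set of indices whose balls have a common point. We write points of $K$ in barycentric coordinates $\xi=(\xi_a)$. Thus $\beta=(\beta_a)$ maps $\Omega$ into $K$. Since balls are convex, $K$ is homotopy equivalent to $\Omega$ by the nerve theorem~\cite[Corollary~4G.3]{Ha}.

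\begin{prop}\label{p:ret}
There exist a function $\rho$ with $0\le\rho\le\eta/10$, which is a gauge on the complement of $T=\{\rho=0\}$ and is Lipschitz on $\Omega$, and a smooth map $\Psi=(\psi_a)\colon\Omega\setminus T\to K^\ell$, such that
\begin{enumerate}
\item $\int_{2B_a}\rho^{-sp}\le Cr_a^{m-sp}$ for every $a$;
\item if $\psi_a(x)>0$, then $x\in B_a$;
\item $|D^j\psi_a|\le C\rho^{-j}$ for $j\le k+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t_a$ be independent and uniformly distributed in $[1,2]$, and let $\phi_a=t_a\beta_a$. Arrange the numbers $\phi_a(x)$ in nonincreasing order $\phi_{(1)}(x)\ge\phi_{(2)}(x)\ge\cdots$, and set
\[
\mu=\phi_{(1)}-\phi_{(\ell+2)}.
\]
If $D$ bounds the overlap of the cover, then $\phi_{(1)}\ge1/D$. Suppose that $\mu(x)<\varepsilon<1/(2D)$. Then there are distinct indices $a_0,\dots,a_{\ell+1}$ with $\beta_{a_j}(x)\ge1/(4D)$ and $|\phi_{a_j}(x)-\phi_{a_0}(x)|<\varepsilon$. For given indices, conditioning on $t_{a_0}$ shows that this has probability at most $(8D\varepsilon)^{\ell+1}$. Hence $\Pb(\mu(x)<\varepsilon)\le C\varepsilon^{\ell+1}$. Since $sp<\ell+1$, we obtain $\E\mu(x)^{-sp}\le C$. By Lemma~\ref{l:select}, we may fix the $t_a$ so that
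\[
\int_{2B_a}\mu^{-sp}\le Cr_a^m\quad\text{for every $a$.}
\]

Let $\rho=c\eta\mu$, with $c>0$ small. We have $0\le\mu\le2$ and $|D\mu|\le C/\eta$ almost everywhere. Therefore $\rho\le\eta/10$, and the extension of $\rho$ by zero is $\frac1{100}$-Lipschitz on $\R^m$. So $\rho$ is a gauge on $\Omega\setminus T$, and (i) holds.

Apply Lemma~\ref{l:cover} to this gauge. We obtain balls $b_n=B_{\rho_n}(z_n)$ and a partition of unity $(\chi_n)$ on $\Omega\setminus T$. Choose an index $a(n)$ that maximizes $\phi_a(z_n)$, and define
\[
\psi_a=\sum_{n:\,a(n)=a}\chi_n.
\]
Then $\sum_a\psi_a=1$ and (iii) holds. If $\chi_n(x)>0$, then $|x-z_n|\le2c\eta(x)\mu(x)$. For $c$ small, this gives $|\phi_a(x)-\phi_a(z_n)|\le\mu(x)/4$ for every $a$, and hence
\[
\phi_{a(n)}(x)\ge\phi_{(1)}(x)-\mu(x)/2>\phi_{(\ell+2)}(x)\ge0.
\]
This proves (ii). It also shows that at most $\ell+1$ of the numbers $\psi_a(x)$ are nonzero, so that $\Psi(x)\in K^\ell$.
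\end{proof}

We keep the notation $b_n$, $\rho_n$, $\chi_n$. If $b_n$ meets $B_a$, then $\rho_n\le r_a/4$ and $2b_n\subset2B_a$. Thus (i) yields
\begin{equation}\label{e:sum}
\sum_{n:\,b_n\cap B_a\ne\varnothing}\rho_n^{m-sp}\le Cr_a^{m-sp}.
\end{equation}

\section{Random simplices}\label{s:rand}

Fix a nonnegative $\varphi\in C^\infty_c(B_1)$ with integral $1$, and set
\[
\Sc f(z,t)=\int\varphi(z')f(z+tz')\dd z'.
\]
If $f$ takes values in $\Nc$, then
\begin{equation}\label{e:dist}
\dist(\Sc f(z,t),\Nc)\le C\osc(f,B_t(z)).
\end{equation}
For a bounded map $f\in\Wloc(\Omega)$, let $g_f=|Df|^{sp}$ and $q=sp$ if $s\ge1$. If $s<1$, let $q=p$ and
\[
g_f(x)=\int_{|x'-x|<d_\Omega(x)/2}\frac{|f(x)-f(x')|^p}{|x-x'|^{m+sp}}\dd x'.
\]
By the Poincar\'e and Jensen inequalities,
\begin{equation}\label{e:osc}
\osc(f,B_t(z))^q\le Ct^{sp-m}\int_{B_t(z)}g_f\quad\text{if $t\le d_\Omega(z)/5$.}
\end{equation}
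Let $Z\subset\Omega$ be compact, and let $\omega$ be an open set containing the closed balls of center $x\in Z$ and radius $d_\Omega(x)/2$. By~\eqref{e:GN},
\begin{equation}\label{e:g}
\int_Zg_f\le C'\|f\|_{\Wsp(\omega)}^p,
\end{equation}
where $C'$ also depends on $Z$, $\omega$, and a bound for $|f|$. In particular, $g_f\in\Lloc$.

Given $\delta>0$ and a nonnegative $g\in\Lloc(\Omega)$, we call a ball $B$ of radius $t$ \emph{heavy} if
\[
\int_Bg>\delta t^{m-sp}.
\]
The main result of this section places $K^\ell$ inside $\Omega$ so that it avoids the heavy balls.

\begin{prop}\label{p:rand}
For every $\delta>0$ there exists $0<\delta'\le\delta$, independent of $\Omega$, $\eta$, $u$, and $g$, with the following property. Let $u\in\Wloc(\Omega;\Nc)$, and let $K$ and $\Psi$ be as in Section~\ref{s:ret}. Call an index $a$ \emph{good} if
\[
\int_{10B_a}g\le\delta'r_a^{m-sp},
\]
and \emph{bad} otherwise. There exist $y_a\in B_a$ and $0<\tau_a\le r_a$, with $\tau_a=r_a$ for good $a$, such that the maps $y(\xi)=\sum_a\xi_ay_a$ and $\tau(\xi)=\sum_a\xi_a\tau_a$ on $K$ satisfy:
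\begin{enumerate}
\item no ball $B_t(y(\xi))$ with $\xi\in K^\ell$ and $0<t\le\tau(\xi)$ is heavy;
\item the map $W=\Sc u(y\circ\Psi,\tau\circ\Psi)$ satisfies $\|\beta_aW\|_{\Wsp(\R^m)}\le C\|u\|_{10B_a}$ for every $a$.
\end{enumerate}
\end{prop}

Each assertion relies on one lemma.

\begin{lem}\label{l:hit}
Let $\gamma$ be a random map from a standard simplex $\Sigma$ of dimension at most $\ell$ into $\R^m$. Assume that $\gamma$ is $Ar$-Lipschitz and that each $\gamma(\xi)$ has density at most $Ar^{-m}$. Let $\Fc$ be a family of heavy balls of radius at most $t_0\le r$, contained in a set $Z$. Then there is an open set $E\subset Z$ with $|E|\le C\delta^{-1}t_0^{sp}\int_Zg$ and
\[
\Pb\Bigl(\gamma(\Sigma)\text{ meets }\bigcup\Fc\Bigr)\le C_A\,\delta^{-1}r^{sp-m}\int_Eg.
\]
\end{lem}
\begin{proof}
By Vitali's lemma, there are disjoint balls $B_{t_i}(z_i)\in\Fc$ whose fivefold dilates cover $\bigcup\Fc$. Let $E$ be their union. Then $\sum_it_i^{m-sp}\le\delta^{-1}\int_Eg$, which gives the bound on $|E|$. The simplex has a $(t_i/r)$-net with at most $C(r/t_i)^\ell$ points. If $\gamma(\Sigma)$ meets $B_{5t_i}(z_i)$, then a point of this net is mapped into $B_{(5+A)t_i}(z_i)$. This has probability at most $C_A(t_i/r)^{m-\ell}\le C_A(t_i/r)^{m-sp}$, because $\ell\le sp$. Now sum over $i$.
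\end{proof}

The second lemma is an averaged form of the composition estimates of~\cite{BPVS2}; see also~\cite[Lemmas~3.4 and~3.5]{De}.

\begin{lem}\label{l:comp}
Let $B'\subset\R^{m'}$ and $B\subset\R^m$ be balls of radii $r'$ and $r$. Let $\gamma\colon B'\to B$ be a random smooth map such that $|D^j\gamma|\le Ar(r')^{-j}$ for $1\le j\le k+1$ and
\[
\E\fint_{B'}G\circ\gamma\le A\fint_BG\quad\text{for every Borel function $G\ge0$.}
\]
Then, for every $f\in\Wsp(B)$,
\[
(r')^{sp-m'}\,\E\|f\circ\gamma\|_{B'}^p\le C_{A,m'}\,r^{sp-m}\|f\|_B^p.
\]
\end{lem}
\begin{proof}
By scaling, we assume that $r=r'=1$. By density and the hypothesis on $\gamma$, we may also assume that $f$ is smooth on $\overline B$. For $j\le k$, the derivative $D^j(f\circ\gamma)$ is a sum of products of $D^if\circ\gamma$, $i\le j$, with uniformly bounded and uniformly Lipschitz functions. The $L^p$ estimates follow at once.

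If $\sigma>0$, it remains to estimate the Gagliardo seminorm of $F\circ\gamma$ for $F=D^if$. Let $x,x'\in B'$ and $d=|\gamma(x)-\gamma(x')|$. Compare both values of $F$ with its values on $B\cap B_d(\gamma(x))$, a set of measure at least $cd^m$. We find that $|F(\gamma(x))-F(\gamma(x'))|^p\le C(I(x,x')+I(x',x))$, where
\[
I(x,x')=\int_{z\in B,\ |z-\gamma(x)|\le2A|x-x'|}\frac{|F(\gamma(x))-F(z)|^p}{|z-\gamma(x)|^m}\dd z.
\]
Divide by $|x-x'|^{m'+\sigma p}$ and integrate $I(x,x')$ first in $x'$. This gives
\[
|F\circ\gamma|_{W^{\sigma,p}(B')}^p\le C_{A,m'}\int_{B'}G\circ\gamma,\qquad G(z')=\int_B\frac{|F(z')-F(z)|^p}{|z'-z|^{m+\sigma p}}\dd z.
\]
We conclude by taking expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rand}]
Let the points $y_a$ be independent and uniformly distributed in $B_a$. We shall apply Lemma~\ref{l:select} to two functions for each index $a$. They depend only on the $y_b$ such that $B_b$ meets $2B_a$. Hence the factor $\Lambda=(2D)^D$ in that lemma depends only on $m$.

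\emph{Step 1: Choice of the radii.} Let $\Sigma$ be a simplex of $K^\ell$ containing $a$. Then $y(\Sigma)\subset4B_a$, and $y$ is $Cr_a$-Lipschitz on $\Sigma$. Each $\xi\in\Sigma$ has a coordinate at least $1/(\ell+1)$, so $y(\xi)$ has density at most $Cr_a^{-m}$.

Let $H_a$ be the event that, for some such $\Sigma$, the set $y(\Sigma)$ meets a heavy ball contained in $5B_a$ and of radius at most $\tau_a$. If $a$ is good and $\tau_a=r_a$, Lemma~\ref{l:hit} gives $\Pb(H_a)\le C\delta'/\delta$. We fix $\delta'$ so that this is less than $1/\Lambda$. If $a$ is bad, the same lemma and the absolute continuity of the integral show that $\Pb(H_a)\to0$ as $\tau_a\to0$. We fix $\tau_a$ so that $\Pb(H_a)<1/\Lambda$. Note that the $\tau_a$ are not random.

\emph{Step 2: Averaged energy estimate.} We have $W=\int\varphi(z)\,u\circ\gamma_z\dd z$, where
\[
\gamma_z(x)=\sum_b\psi_b(x)(y_b+\tau_bz).
\]
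Let $b_n$ meet $B_a$ and let $|z|<1$. Then $\gamma_z$ maps $2b_n$ into $10B_a$. Since $\sum_b\psi_b=1$, it satisfies $|D^j\gamma_z|\le Cr_a\rho_n^{-j}$ there for $1\le j\le k+1$. As in Step~1, each $\gamma_z(x)$ has density at most $Cr_a^{-m}$. By Lemma~\ref{l:comp} and Minkowski's and Jensen's inequalities,
\[
\E\|W\|_{2b_n}^p\le C\rho_n^{m-sp}r_a^{sp-m}\|u\|^p_{10B_a}.
\]
Let $X_a$ be the sum of $\|W\|_{2b_n}^p$ over all $b_n$ meeting $B_a$. By~\eqref{e:sum}, $\E X_a\le C\|u\|^p_{10B_a}$.

\emph{Step 3: Selection.} Apply Lemma~\ref{l:select} to the $X_a$ and to the indicator functions of the $H_a$. We obtain points $y_a$ such that $X_a\le C\|u\|^p_{10B_a}$ for every $a$ and none of the events $H_a$ occurs. Since $\beta_aW=\sum_n\beta_a\chi_nW$ almost everywhere, Lemma~\ref{l:local}~(iii) and~(iv) give (ii).

To prove (i), let $\xi$ lie in a simplex of $K^\ell$, and let $a$ be a vertex of this simplex with largest $\tau_a$. If $t\le\tau(\xi)$, then $t\le\tau_a$ and $B_t(y(\xi))\subset5B_a$. As $H_a$ does not occur, this ball is not heavy.
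\end{proof}

\section{Density of tame maps}\label{s:tame}

This section requires no topological assumption. The freedom in the choice of $g$ will be used only for Theorem~\ref{t:dom}.

\begin{prop}\label{p:tame}
Let $\delta>0$ be sufficiently small, depending on $m$, $s$, $p$, and $\Nc$. Let $u\in\Wloc(\Omega;\Nc)$, and let $g\in\Lloc(\Omega)$ satisfy $g\ge g_u$. Let $(V_i)$ be a locally finite family of balls $V_i\Subset\Omega$, and let $\varepsilon_i>0$. There is a gauge $\eta$ on $\Omega$ such that, with the notation of Propositions~\ref{p:ret} and~\ref{p:rand},
\[
h=\Pi\circ\Sc u(y,\tau)
\]
is a continuous map from $K^\ell$ to $\Nc$, and there is a $\rho$-tame map $w\colon\Omega\setminus T\to\R^\nu$ with
\[
|w-h\circ\Psi|\le\iota/2\quad\text{and}\quad\|w-u\|_{\Wsp(V_i)}\le\varepsilon_i\quad\text{for every $i$.}
\]
\end{prop}
\begin{proof}
For the moment, let $\eta$ be any gauge. Let $U$ be the set of indices $a$ such that $B_a$ meets $B_b$ for some bad index $b$. We define
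\[
w=\sum_{a\notin U}\beta_aP_{2B_a}u+\sum_{a\in U}\beta_aW.
\]
The map $(y\circ\Psi,\tau\circ\Psi)$ is $\rho$-tame. Locally, it takes values in a compact subset of $\{(z,t):0<t<d_\Omega(z)\}$, where $\Sc u$ is smooth. Hence $W$ and $w$ are $\rho$-tame.

\emph{Step 1: Uniform estimate.} By Proposition~\ref{p:rand}~(i), \eqref{e:dist}, and~\eqref{e:osc}, the map $\Sc u(y,\tau)$ is within $C\delta^{1/q}$ of $\Nc$ on $K^\ell$. So, for $\delta$ small, $h$ takes values in $\Nc$ and $|W-h\circ\Psi|\le C\delta^{1/q}$.

Let $a\notin U$ and $x\in B_a\setminus T$. All indices $b$ with $\psi_b(x)>0$ are good, so $\tau(\Psi(x))\ge\frac45r_a$. Thus $W(x)$ is a weighted average of $u$ on a ball of comparable size inside $10B_a$. Using also Lemma~\ref{l:local}~(ii), \eqref{e:osc}, and the fact that $a$ is good, we obtain
\[
|W(x)-u_{10B_a}|+|P_{2B_a}u(x)-u_{10B_a}|\le C\osc(u,10B_a)\le C\delta^{1/q}.
\]
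Therefore $|w-W|\le C\delta^{1/q}$, and $|w-h\circ\Psi|\le\iota/2$ if $\delta$ is small.

\emph{Step 2: Sobolev estimate.} Let $V\Subset V'\Subset\Omega$ be balls, and assume that $\eta\le\kappa$ on $V$. Let $J$ be the set of $a$ such that $B_a$ meets $V$. For $a\in J$ we have $r_a\le2\kappa$, so that $20B_a\subset V'$ if $\kappa$ is small. We write $u=\sum_a\beta_au$. Lemma~\ref{l:local} and Proposition~\ref{p:rand}~(ii) give
\begin{equation}\label{e:err}
\|w-u\|^p_{\Wsp(V)}\le C\sum_{a\in J}e(u,2B_a)+C\sum_{a\in J\cap U}\bigl(r_a^{m-sp}+|u|^p_{\Wsp(10B_a)}\bigr).
\end{equation}
We claim that the right-hand side tends to $0$ as $\kappa\to0$, uniformly with respect to all other choices.

If $\sigma>0$, the first sum is controlled by the part of the double integral $|u|^p_{\Wsp(V')}$ where $|x-x'|\le8\kappa$, which tends to $0$. If $\sigma=0$, let $F$ be uniformly continuous on $V'$. Then the first sum is at most
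\[
C\|D^ku-F\|_{L^p(V')}^p+C|V'|\sup_{|x-x'|\le8\kappa}|F(x)-F(x')|^p,
\]
and we choose $F$ close to $D^ku$ in $L^p(V')$.

For the second sum, let $E=\bigcup_{a\in J\cap U}20B_a$. Each $a\in J\cap U$ has a bad neighbor $b$, and $10B_b\subset20B_a$. By the definition of bad indices and the bounded overlap,
\[
\sum_{a\in J\cap U}r_a^{m-sp}\le\frac C{\delta'}\int_Eg,\qquad\text{hence}\qquad|E|\le C\sum_{a\in J\cap U}r_a^m\le\frac{C\kappa^{sp}}{\delta'}\int_{V'}g.
\]
Moreover, $\sum_{a\in J\cap U}|u|^p_{\Wsp(10B_a)}\le C\int_EG$. Here $G\in L^1(V')$ is $|D^ku|^p$ if $\sigma=0$, and the inner integral in $|u|^p_{\Wsp(V')}$ if $\sigma>0$. Since $|E|\to0$, the claim follows.

\emph{Step 3: Choice of the gauge.} By Step~2, for each $i$ there is $\kappa_i>0$ such that $\|w-u\|_{\Wsp(V_i)}\le\varepsilon_i$ whenever $\eta\le\kappa_i$ on $V_i$. We take
\[
\eta(x)=\min\Bigl\{\tfrac1{100}d_\Omega(x),\ \inf_i\bigl(\kappa_i+\tfrac1{100}\dist(x,V_i)\bigr)\Bigr\}.
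\]
This function is positive because $(V_i)$ is locally finite.
\end{proof}

\section{Filling}\label{s:fill}

We now remove the singularities of $w$. As in~\cite{HL,BPVS1}, the point is that a topological extension costs little energy if it is inserted very close to $T$.

\begin{prop}\label{p:fill}
In Proposition~\ref{p:tame}, assume that $h$ has a continuous extension $\bar h\colon K\to\Nc$. Then there exists $\tilde w\in C^\infty(\Omega;\R^\nu)$ such that $\dist(\tilde w,\Nc)\le\iota/2$ and $\|\tilde w-w\|_{\Wsp(V_i)}\le\varepsilon_i$ for every $i$.
\end{prop}
\begin{proof}
For each $a$, let $K_a$ be the finite subcomplex spanned by the indices $b$ such that $B_b$ meets $B_a$. Choose a polynomial map $H_a$ in the corresponding coordinates with $|H_a-\bar h|\le\iota/2$ on $K_a$.

Let $I$ be a set of indices such that $(10b_n)_{n\in I}$ is locally finite in $\Omega$, and not only in $\Omega\setminus T$. Let $I'$ be the set of $n'$ such that $b_{n'}$ meets $b_n$ for some $n\in I$. Then $(b_n)_{n\in I'}$ is locally finite in $\Omega$ too. We define
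\begin{gather*}
\theta=\sum_{n\in I}\chi_n,\qquad\theta'=\sum_{n\in I'}\chi_n,\qquad\tilde\Psi=\theta'\Psi+(1-\theta')\beta,\\
F=\sum_a\beta_a\,H_a\circ\tilde\Psi,\qquad\tilde w=\theta w+(1-\theta)F.
\end{gather*}
The functions $\theta$ and $\theta'$ are smooth on $\Omega$ and vanish near $T$. Hence $\tilde\Psi$, $F$, and $\tilde w$ are smooth on $\Omega$.

By Proposition~\ref{p:ret}~(ii), the point $\tilde\Psi(x)$ lies in the simplex spanned by $\{a:x\in B_a\}$. Therefore $|F-\bar h\circ\tilde\Psi|\le\iota/2$. Where $\theta>0$, we have $\theta'=1$ and $\tilde\Psi=\Psi$, so that $|w-\bar h\circ\tilde\Psi|\le\iota/2$ there. It follows that $|\tilde w-\bar h\circ\tilde\Psi|\le\iota/2$ on all of $\Omega$.

It remains to choose $I$. We have $|D^j\theta'|\le C\rho^{-j}$. Hence $\tilde\Psi$ and $F$ are $\rho$-tame, with local constants that \emph{do not depend on $I$}. Since $\tilde w-w=\sum_{n\notin I}\chi_n(F-w)$ almost everywhere, Lemma~\ref{l:local} gives
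\[
\|\tilde w-w\|_{\Wsp(V_i)}^p\le C_i\sum_{n\notin I,\ b_n\cap V_i\ne\varnothing}\rho_n^{m-sp},
\]
with $C_i$ independent of $I$. By~\eqref{e:sum}, the sum over all $b_n$ meeting $V_i$ converges. Thus there is a finite set $I_i$ of such indices for which the right-hand side is at most $\varepsilon_i^p$ whenever $I\supset I_i$. We take $I=\bigcup_iI_i$. The required local finiteness follows from that of $(V_i)$ and from $\rho\le d_\Omega/1000$.
\end{proof}

\section{Density of smooth maps}\label{s:dens}

The previous two sections give the following criterion.
\begin{equation}\label{e:crit}
\parbox{0.86\textwidth}{\itshape If $g$ and $\delta$ can be chosen so that the map $h$ of Proposition~\ref{p:tame} extends continuously to $K$ for all $(V_i)$ and $(\varepsilon_i)$, then $u$ is a fine limit of smooth maps.}
\end{equation}
Indeed, given $\varepsilon_i$, by~\eqref{e:comp} there is $\varepsilon_i'>0$ such that $\|\Pi\circ f-u\|_{\Wsp(V_i)}\le\varepsilon_i$ whenever $\dist(f,\Nc)\le\iota$ and $\|f-u\|_{\Wsp(V_i)}\le2\varepsilon_i'$. Apply Propositions~\ref{p:tame} and~\ref{p:fill} with the numbers $\varepsilon_i'$, and take $v=\Pi\circ\tilde w$.

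\begin{proof}[Proof of Theorem~\ref{t:open}]
The nerve $K$ is homotopy equivalent to $\Omega$, so it has the $\ell$-extension property by Lemma~\ref{l:ext}. By~\eqref{e:crit} with $g=g_u$, the map $u$ is a fine limit of smooth maps. Now take the cover given by Lemma~\ref{l:cover} for the gauge $d_\Omega/100$. By Lemma~\ref{l:local}~(iii), we may choose $v\in C^\infty(\Omega;\Nc)$ with
\[
\sum_a\|\beta_a(v-u)\|_{\Wsp(\R^m)}\le\varepsilon.
\]
The sum of the series $\sum_a\beta_a(v-u)$ is the zero extension of $v-u$. Each term has compact support in $\Omega$, and is therefore a limit of functions in $C^\infty_c(\Omega;\R^\nu)$.
\end{proof}

To pass to manifolds we use a tubular neighborhood, as in~\cite{De}. We embed $\Mc$ as a closed submanifold of $\R^n$ with $n>m$. We choose a smooth function $0<e\le1/2$ on $\Mc$ such that $(x,\zeta)\mapsto x+\zeta$ is a diffeomorphism from the set of normal vectors with $|\zeta|<2e(x)$ onto an open set $O$. The projection $\pi\colon O\to\Mc$ is a submersion and a homotopy equivalence. Thus $u\circ\pi\in\Wloc(O)$ whenever $u\in\Wloc(\Mc)$.

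\begin{proof}[Proof of Theorem~\ref{t:fine}, sufficiency]
The open set $O$ has the $\ell$-extension property. By the previous proof, $u\circ\pi$ is a fine limit of smooth maps on $O$. Let $z$ be uniformly distributed in the unit ball of $\R^n$, and let $z^\perp(x)$ be its component normal to $\Mc$ at $x$. Define $\gamma_z(x)=x+e(x)z^\perp(x)$. Then $\pi\circ\gamma_z=\id$.

Let $V_i$ and $\varepsilon_i$, $i\ge1$, be as in~\eqref{e:fine}. The vector $z^\perp(x)$ has bounded density in the normal space, so $\E\int_{V_i}G\circ\gamma_z\le C_i\int_OG$ for every Borel function $G\ge0$. Choose $\zeta_i\in C_c^\infty(O)$, with locally finite supports, such that $\zeta_i=1$ on all the sets $\gamma_z(V_i)$. For $\tilde v\in C^\infty(O;\Nc)$, Lemma~\ref{l:comp} applied in a chart gives
\[
\E\|\tilde v\circ\gamma_z-u\|^p_{\Wsp(V_i)}\le C_i'\|\zeta_i(\tilde v-u\circ\pi)\|^p_{\Wsp(\R^n)}.
\]
Choose $\tilde v$ so that the right-hand side is at most $2^{-i}\varepsilon_i^p$ for every $i$. Then, for some $z$, we have $\sum_i\varepsilon_i^{-p}\|\tilde v\circ\gamma_z-u\|^p_{\Wsp(V_i)}\le1$. We take $v=\tilde v\circ\gamma_z$.
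\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dom}]
Let $(Z_n)$ be an exhaustion of $\Omega$ by compact sets. By the assumption and~\eqref{e:g}, there are maps $v_n\in C^\infty(\omega_n;\Nc)$, on sufficiently large open sets $\omega_n\Subset\Omega$, such that
\[
\int_{Z_n}\bigl(g_{v_n-u}+|v_n-u|\bigr)\le2^{-n}.
\]
We apply Proposition~\ref{p:tame} with $g=g_u+\sum_n1_{Z_n}g_{v_n-u}$.

Let $L\subset K$ be a finite subcomplex. For large $n$, all the balls $B_{\tau(\xi)}(y(\xi))$ with $\xi\in L$ lie in $Z_n$. Let $\xi\in L^\ell$ and $0<t\le\tau(\xi)$. By Proposition~\ref{p:rand}~(i) and~\eqref{e:osc}, both $u$ and $v_n-u$ have oscillation at most $C\delta^{1/q}$ on $B_t(y(\xi))$, and hence so does $v_n$. If $\delta$ is small, \eqref{e:dist} shows that
\[
(\xi,\vartheta)\mapsto\Pi\bigl(\Sc v_n(y(\xi),\vartheta\tau(\xi))\bigr),\qquad0\le\vartheta\le1,
\]
is a homotopy of maps from $L^\ell$ to $\Nc$. It starts at $v_n\circ y$, which is defined on all of $L$. Its final map converges uniformly to $h$ as $n\to\infty$. Thus, for large $n$, the map $h|_{L^\ell}$ is homotopic to $v_n\circ y|_{L^\ell}$, and so it extends to $L$.

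In particular, $h$ extends over each $(\ell+1)$-simplex, hence to $K^{\ell+1}$. Since $\Omega$ is finitely dominated, the identity of $K$ is homotopic to a cellular map $c$ with image in a finite subcomplex $L$. Composing $c$ with an extension of $h|_{L^\ell}$ to $L$, we extend $h\circ c|_{K^\ell}$ to $K$. By Lemma~\ref{l:ext}~(ii), $h$ extends to $K$, and~\eqref{e:crit} applies.
\end{proof}

\section{Necessity of the extension property}\label{s:nec}

We need fine versions of two known facts. The first is the stability of homotopy classes on skeleta; compare~\cite{Wh,BN,HL}.

\begin{lem}\label{l:stab}
Let $L$ be a complex of dimension at most $\ell$, and let $j\colon L\to\Mc$ be proper and Lipschitz on each simplex. Let $u\in\Wloc(\Mc;\Nc)$ be continuous near $j(L)$. There are $(V_i)$ and $(\varepsilon_i)$ such that $v\circ j$ is homotopic to $u\circ j$ for every $v\in C^\infty(\Mc;\Nc)$ satisfying~\eqref{e:fine}. If $L$ is finite, finitely many $V_i$ suffice.
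\end{lem}
\begin{proof}
We work in the tubular neighborhood $O\subset\R^n$, and we write $u$ and $v$ for $u\circ\pi$ and $v\circ\pi$. Fix a small $\delta>0$. Choose a gauge $\eta$ on $O$ such that, with $r=\eta\circ j$, we have $|u-u(j(\xi))|\le\delta$ on $B_{2r(\xi)}(j(\xi))$ for every $\xi\in L$. Let $j_z=j+rz$, where $z$ is uniformly distributed in the unit ball of $\R^n$.

Enumerate the simplices $\Sigma_1,\Sigma_2,\dots$ of $L$. Let $Z_i$ be the union of the closures of the above balls for $\xi\in\Sigma_i$. We define heavy balls with respect to $g=g_{v-u}$. By Lemma~\ref{l:hit}, the probability that $j_z(\Sigma_i)$ meets a heavy ball in $Z_i$ of radius at most $\max_{\Sigma_i}r$ is bounded by $C_i\int_{Z_i}g$, where $C_i$ does not depend on $v$. Since $j$ is proper, \eqref{e:g} shows that a condition of the form~\eqref{e:fine} ensures
\[
C_i\int_{Z_i}g\le2^{-i-1}\quad\text{and}\quad\sup_{\xi\in\Sigma_i,\ |z|\le1}|\Sc(v-u)(j_z(\xi),r(\xi))|\le\delta\quad\text{for every $i$.}
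\]
Hence there is $z$ such that no ball $B_t(j_z(\xi))$ with $t\le r(\xi)$ is heavy. On these balls, the oscillation of $v$ is at most $C\delta^{1/q}+2\delta$. By~\eqref{e:dist}, the maps $\Pi\circ\Sc v(j_z,\vartheta r)$, $0\le\vartheta\le1$, form a homotopy in $\Nc$. It starts at $v\circ j_z$, which is homotopic to $v\circ j$. It ends within $C\delta$ of $u\circ j$, hence at a map homotopic to $u\circ j$.
\end{proof}

The second fact is that homogeneous extension realizes every class on the skeleton.

\begin{lem}\label{l:real}
Let $L$ be a smooth triangulation of $\Mc$, and let $f\colon L^\ell\to\Nc$ be continuous. There exists $u\in\Wloc(\Mc;\Nc)$, smooth near $L^\ell$, such that $u|_{L^\ell}$ is homotopic to $f$.
\end{lem}
\begin{proof}
Up to homotopy, $f$ is Lipschitz on each simplex. Let $\lambda_\Sigma$ be the coordinates of the barycentric subdivision, associated with the barycenters $x_\Sigma$ of the simplices of $L$. Set
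\[
\lambda=\sum_{\dim\Sigma\le\ell}\lambda_\Sigma,\qquad R=\frac1\lambda\sum_{\dim\Sigma\le\ell}\lambda_\Sigma x_\Sigma.
\]
Then $R$ retracts $\{\lambda>0\}$ onto $L^\ell$. On each $m$-simplex of the subdivision, $\lambda$ is a sum of $\ell+1$ barycentric coordinates. Therefore $\lambda^{-sp}\in\Lloc$. In a coordinate ball $V$, the function $\lambda$ is Lipschitz and
\[
|f(R(x))-f(R(x'))|\le C_V|x-x'|/\lambda(x).
\]
Apply Lemma~\ref{l:cover} on $V\cap\{\lambda>0\}$ with the gauge $c\min\{\lambda,d_V\}$. For $c$ small, the map $\sum_a\beta_af(R(x_a))$ is $\lambda$-tame on $V$ and lies within $\iota$ of $f\circ R$. Gluing these maps by a partition of unity gives a $\lambda$-tame map $\tilde u$ on $\Mc$ within $\iota$ of $f\circ R$. By Lemma~\ref{l:tame}, $u=\Pi\circ\tilde u$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fine}, necessity]
Given $f\colon L^\ell\to\Nc$, let $u$ be as in Lemma~\ref{l:real}. If $u$ is a fine limit of smooth maps, Lemma~\ref{l:stab} provides $v\in C^\infty(\Mc;\Nc)$ whose restriction to $L^\ell$ is homotopic to $f$. Hence $f$ extends to $\Mc$.
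\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pi}]
Assume that $\pi_\ell(\Nc)=\{0\}$. If $\Omega$ is contractible, it has the $\ell$-extension property by Lemma~\ref{l:ext}~(iii). If $\ell\le1$, every map from an $\ell$-dimensional complex to $\Nc$ is null-homotopic, so the property holds again. Finally, every open subset of $\R^m$ is homotopy equivalent to a complex of dimension at most $m-1$; see~\cite{Wd}. This dimension is at most $\ell+1$ if $sp\ge m-2$, and the property follows. In all cases Theorem~\ref{t:open} applies.

Conversely, let $f\colon\mathbb S^\ell\to\Nc$ be smooth and not null-homotopic, and assume that $0\in\Omega$. For $x=(x',x'')\in\R^{\ell+1}\times\R^{m-\ell-1}$, let $u(x)=f(x'/|x'|)$. By Lemma~\ref{l:tame}, $u\in\Wsp(\Omega;\Nc)$. Apply Lemma~\ref{l:stab} to the boundary of a small simplex of $\R^{\ell+1}\times\{0\}$ around the origin. It shows that $u$ is not a limit of smooth maps.
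\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:segment}]
We use the diffeomorphisms $\Phi_t$ of $\R^m$ constructed in~\cite[Lemma~6.2]{De}. They are finite compositions of maps $x\mapsto x+t\zeta_i(x)z_i$, where the $\zeta_i$ are cutoff functions and the $z_i$ are vectors given by the segment condition. For small $t>0$ they satisfy $\Phi_t(\overline\Omega)\subset\Omega$, and $\Phi_t-\id\to0$ uniformly with all derivatives as $t\to0$. In particular, $\Omega$ is finitely dominated.

For every $f\in\Wsp(\Omega)$, we have $f\circ\Phi_t\to f$ in $\Wsp(\Omega)$. To see this, extend by zero the functions $D^jf$ and, if $\sigma>0$, the quotients
\[
\frac{D^jf(x)-D^jf(x')}{|x-x'|^{\sigma+m/p}}.
\]
Their compositions with $\Phi_t$ and with $\Phi_t\times\Phi_t$ converge in $L^p(\R^m)$ and $L^p(\R^{2m})$ respectively. Moreover, $|\Phi_t(x)-\Phi_t(x')|/|x-x'|\to1$ uniformly. Thus $D^jf\circ\Phi_t\to D^jf$ in $W^{\sigma,p}(\Omega)$ for $j\le k$. We conclude by the chain rule, whose coefficients converge in $C^1(\R^m)$.

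Theorem~\ref{t:open} shows that (iii) implies (ii). If $v\in C^\infty(\Omega;\Nc)$, then $v\circ\Phi_t\in C^\infty(\overline\Omega;\Nc)$, so (ii) implies (i). The converse is trivial. Now assume (ii), and let $u\in\Wloc(\Omega;\Nc)$. The maps $u\circ\Phi_t$ belong to $\Wsp(\Omega;\Nc)$, hence are limits of smooth maps. They converge to $u$ on every open set $\omega\Subset\Omega$. By Theorem~\ref{t:dom}, $u$ is a fine limit of smooth maps. Then Theorem~\ref{t:fine} gives (iii).
\end{proof}

\section{Two counterexamples}\label{s:ex}

In this section $\Nc=\RP^3$ and $\ell=2$, so that $\pi_\ell(\Nc)=\{0\}$. This target was used by Hang and Lin~\cite{HL} for their global obstruction. If $L$ is a connected complex with $\pi_1(L)=\Z/2$, a cellular classifying map $L\to\RP^\infty$ restricts to a map $L^2\to\RP^3$ which is an isomorphism on $\pi_1$.

\begin{proof}[Proof of Theorem~\ref{t:ex}~(i)]
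Identify $\R^{20}$ with the $4\times5$ matrices, endowed with the Euclidean norm. Matrices of rank $4$ are written uniquely and smoothly as $SQ$, where $S$ is symmetric positive definite and $Q$ has orthonormal rows. The matrices $Q$ form a copy of $SO(5)$. Let
\[
\Omega_1=\{SQ:|S|<1\},\qquad\Omega_2=\{SQ:|S-\mathrm{Id}|<1/2\}.
\]
In both cases $S$ ranges over an open convex set, so both domains are diffeomorphic to $\R^{10}\times SO(5)$.

The set $\Omega_1$ is the unit ball with the matrices of rank at most $3$ removed. These form a closed set of codimension $2$, which is removable for Sobolev functions by their absolute continuity on lines. Hence $\Wsp(\Omega_1;\Nc)$ coincides with the corresponding space on the ball, and smooth maps are dense by Corollary~\ref{c:pi}.

The domain $\Omega_2$ is smooth. The generator of $H^1(SO(5);\Z/2)$ has nonzero fourth power~\cite[Theorem~3D.2]{Ha}. So no continuous map $\Omega_2\to\RP^3$ is an isomorphism on $\pi_1$, and $\Omega_2$ does not have the $2$-extension property. Density fails by Theorem~\ref{t:segment}.
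\end{proof}

The second example rests on the telescope construction familiar from the theory of phantom maps~\cite{McG}.

\begin{proof}[Proof of Theorem~\ref{t:ex}~(ii)]
\emph{Step 1: The telescope.} The odd map $(z_1,z_2)\mapsto(z_1^3,z_2)/|(z_1^3,z_2)|$ of $\mathbb S^3\subset\mathbb C^2$ induces a map $\RP^3\to\RP^3$ of degree $3$ which is an isomorphism on $\pi_1$. Let $\phi$ be a simplicial approximation of it, and let $X$ be the mapping telescope of $\phi,\phi,\dots$. This is a locally finite polyhedron of dimension $4$ with $\pi_1(X)=\Z/2$. It contains a copy $P_i$ of $\RP^3$ at each integer height $i\ge0$. The open part $X_i$ of height less than $i+\frac12$ deformation retracts onto $P_i$.

No continuous map $v\colon X\to\RP^3$ is an isomorphism on $\pi_1$. Otherwise, by the structure of $H^*(\RP^3;\Z/2)$, the degree $d_i$ of $v|_{P_i}$ would be odd. But $d_i=3d_{i+1}$, so $d_0$ would be divisible by every power of $3$.

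\emph{Step 2: Neighborhoods.} By general position, we realize $X$ as a full subcomplex of a triangulation of $\R^9$. We identify $\R^9$ with its unit ball by a diffeomorphism. Let $\lambda$ be the sum of the barycentric coordinates of the vertices of $X$, and let $R$ be the natural deformation retraction of $O=\{\lambda>0\}$ onto $X$. For a continuous function $e\colon X\to(0,1)$, define
\[
\Omega=\{x\in O:1-\lambda(x)<e(R(x))\},\qquad\Omega_i=\Omega\cap R^{-1}(X_i).
\]
These open sets deformation retract onto $X$ and $X_i$ respectively, and $\Omega$ is the increasing union of the $\Omega_i$. Since $\Omega_i$ is homotopy equivalent to a complex of dimension $3$, it has the $2$-extension property. By Theorem~\ref{t:open}, smooth maps are dense in $\Wsp(\Omega_i;\Nc)$.

\emph{Step 3: A map of finite energy.} By Lemma~\ref{l:real}, there are $u\in\Wloc(O;\Nc)$ and a Lipschitz loop $j$ generating $\pi_1(O)$ such that $u$ is smooth near $j$ and $u\circ j$ is not null-homotopic. Choose $e_0<1$ with $1-\lambda<e_0$ on $j$. Let $Z_i$ be the compact set of those $x\in O$ such that $1-\lambda(x)\le e_0$ and $R(x)$ has height in $[i,i+1]$. We take $e\le e_0$, with $e=e_0$ on the image of $R\circ j$. Then $\Omega$ contains the loop and is covered by the $Z_i$.

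The integrands in the $\Wsp$ norm of $u$ are integrable on $Z_i$, respectively on $Z_i\times(Z_0\cup\dots\cup Z_i)$. As $X$ is negligible, $|\Omega\cap Z_i|$ is as small as we wish if $e$ is small at heights in $[i,i+1]$. We may therefore choose $e$ so that, for all large $i$, their integrals over $\Omega\cap Z_i$, respectively $(\Omega\cap Z_i)\times(Z_0\cup\dots\cup Z_i)$, are at most $2^{-i}$. Then $u\in\Wsp(\Omega;\Nc)$.

If $v\in C^\infty(\Omega;\Nc)$ were close enough to $u$ in $\Wsp(\Omega)$, then $v\circ j$ would be homotopic to $u\circ j$ by Lemma~\ref{l:stab}. Thus $v|_X$ would be an isomorphism on $\pi_1$, contradicting Step~1.
\end{proof}

\end{document}
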